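# Every index twice: a short proof of Borodin's CLT for submatrices of Wigner matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borodin proved that traces of powers of overlapping submatrices of a Wigner matrix are asymptotically jointly Gaussian, with the covariance of a family of correlated Gaussian free fields. We give a short, self-contained proof. We write the trace of a Chebyshev polynomial exactly as a sum over words, with weights chosen so that every index must occur at least twice in a nonzero term of a joint moment. The argument then runs like the moment proof of the classical central limit theorem. It gives Gaussianity and the covariance in one step, for real and complex entries together.

## 1. Introduction

### The theorem

A *Wigner matrix* is an infinite Hermitian matrix $X=(X_{ij})_{i,j\ge1}$ whose entries with $i\le j$ are independent, are centred, and have finite moments of all orders. The diagonal entries are copies of a real variable $Y$. The entries above the diagonal are copies of a variable $Z$ with $\mathbb E|Z|^2=1$. Borodin's two cases are:

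- $\beta=1$: $Z$ is real, $\mathbb EY^2=2$ and $\mathbb EZ^4=3$;
- $\beta=2$: $\mathbb EZ^2=0$, $\mathbb EY^2=1$ and $\mathbb E|Z|^4=2$.

The condition $\mathbb EZ^2=0$ is left implicit in [B]. It is necessary for the covariance formula (see Section 5), and Theorem 2 below treats every value of $\mathbb EZ^2$.

For a finite set $B\subset\mathbb N$, put $X(B)=(X_{ij})_{i,j\in B}$. Write $F^\circ=F-\mathbb EF$ and $x(z)=2\operatorname{Re}z$.

**Theorem 1** (Borodin [B, Theorem 2′]). *Let $X$ be a Wigner matrix in case $\beta=1$ or $\beta=2$. Fix integers $k_1,\dots,k_m\ge1$. Let $B_1,\dots,B_m\subset\mathbb N$ depend on $L$, and suppose that as $L\to\infty$,*
$$|B_p|/L\to b_p>0,\qquad |B_p\cap B_q|/L\to c_{pq}.$$
*Then the vector $\big(L^{-k_p/2}(\operatorname{Tr}X(B_p)^{k_p})^\circ\big)_{p=1}^m$ converges, in distribution and with all moments, to a centred Gaussian vector. Its covariance is $\Gamma_{pq}(x^{k_p},x^{k_q})$, where*
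$$\Gamma_{pq}(f,g)=\frac{2}{\beta\pi}\int\limits_{\substack{|z|^2=b_p\\ \operatorname{Im}z>0}}\ \int\limits_{\substack{|z'|^2=b_q\\ \operatorname{Im}z'>0}}\frac1{2\pi}\ln\left|\frac{c_{pq}-zz'}{c_{pq}-z\overline{z'}}\right|\,df(x(z))\,dg(x(z')).\tag{1}$$

The equivalent statement about height functions and Gaussian free fields [B, Theorem 2] is recalled and proved in Section 4.

### Earlier proofs

I know of three approaches.

**Counting graphs.** Borodin [B] adapts [AGZ, §2.1.7]. He imports the estimate that only matchings contribute (Lemma 2.1.34 there) and the enumeration of glued trees and unicyclic graphs behind the variance formula (2.1.44). He then sums three families of graphs using a Catalan convolution identity and transforms the result by contour integration. This route remains in use; see [R].

**Non-backtracking walks.** Kargin [K] passes to Chebyshev polynomials and builds on the non-backtracking identity of Feldheim and Sodin [FS]. See also Sodin [S2, §4.2] for a single matrix. When the diagonal is zero and $|X_{ij}|=1$ off the diagonal, this is the simplest earlier argument I know. However, the identity needs these assumptions, and no matrix in Theorem 1 satisfies them. Kargin treats general real entries in a separate stage. Extensions of the identity to general entries carry correction terms [FS, Part III], [EK], and the survey [S1, §2.4.1] describes this generalisation as "somewhat technical".

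**Characteristic functions.** Li, Reed and Soshnikov [LRS] derive integral equations in the real Gaussian case and then extend the result to non-Gaussian entries. Their proof is much longer, but it covers Sobolev test functions, which we do not consider.

For a single matrix, the fact that Chebyshev polynomials diagonalise the covariance goes back to Johansson [J]. Combinatorial treatments appear in [AZ], [KMS] and [SS]. The constants $v_k$ below, with their interpretation through rotations and reflections of a cycle, go back to Schenker and Schulz-Baldes [SS]. Koehler and Leung [KL] recently obtained the single-matrix theorem from a polymer expansion of the characteristic polynomial.

### What is new

The contribution is the proof. Its new ingredient, to my knowledge, is Lemma 3: an exact expansion of Chebyshev traces that holds for arbitrary entries, diagonal included. Backtracking steps are centred instead of being forbidden, so no correction terms arise.

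This removes the main steps of the earlier proofs. We need no bound on the number of vertices of a graph in terms of its edges, no enumeration of trees or unicyclic graphs, no Catalan identities, and no passage from a special ensemble to a general one. The only probabilistic results we quote are Wick's formula for Gaussian moments and the method of moments.

The argument proves the following statement, which needs no matching of moments. Let $D_k(x,a)$ be the rescaled Chebyshev polynomial, monic of degree $k$ in $x$, that satisfies
$$D_k(z+a/z,\,a)=z^k+(a/z)^k.\tag{2}$$
Set
$$S_k(B)=L^{-k/2}\big(\operatorname{Tr}D_k(X(B),|B|)\big)^\circ=\Big(\operatorname{Tr}D_k\big(X(B)/\sqrt L,\ |B|/L\big)\Big)^\circ .$$

**Theorem 2.** *Let $X$ be any Wigner matrix. There are constants $v_k$, depending only on the law of $X$, with the following property. For fixed $k_1,\dots,k_m\ge1$ and sets $B_1,\dots,B_m$ of size $O(L)$,*
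$$\mathbb E\prod_{p=1}^mS_{k_p}(B_p)=\sum_{\mathcal P}\ \prod_{\{p,q\}\in\mathcal P}\delta_{k_p,k_q}\,v_{k_p}\Big(\frac{|B_p\cap B_q|}{L}\Big)^{k_p}+O(L^{-1/2}),\tag{3}$$
*where $\mathcal P$ runs over the pairings of $\{1,\dots,m\}$. The constants are given in (8). In the cases $\beta=1,2$ they equal $v_k=2k/\beta$.*

## 2. A centred expansion

Call $M\subset\mathbb Z/k\mathbb Z$ *sparse* if $M\cap(M+1)=\emptyset$. We use the classical description of $D_k$ as the matching polynomial of a cycle:
$$D_k(x,a)=\operatorname{Tr}\begin{pmatrix}x&-a\\1&0\end{pmatrix}^{k}=\sum_{M\text{ sparse}}(-a)^{|M|}x^{k-2|M|}.\tag{4}$$
The first equality holds because the matrix has eigenvalues $z$ and $a/z$ when $x=z+a/z$. For the second, expand the trace over cyclic sequences of indices in $\{1,2\}$, and let $M$ be the set of positions carrying the index $2$.

A *word* of length $k$ is a sequence $w=(w_t)_{t\in\mathbb Z/k\mathbb Z}$ of positive integers, called its *letters*. Its usual weight in the moment method is $\prod_sX_{w_sw_{s+1}}$. We replace that weight by
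$$\Phi(w)=\mathbf 1_{k=2}+\sum_{M\text{ sparse}}\ \prod_{t\in M}\big(-\delta_{w_{t-1},w_{t+1}}\big)\prod_{s:\ s,\,s+1\notin M}X_{w_sw_{s+1}}.\tag{5}$$
The sum replaces disjoint pairs of consecutive factors $X_{ij}X_{jl}$ by $-\delta_{il}$ in all possible ways, much as in Wick ordering. For example,
$$\Phi(i)=X_{ii},\qquad \Phi(i,j)=|X_{ij}|^2-1,$$
and for distinct $i,j,l$,
$$\Phi(i,j,i,l)=(|X_{ij}|^2-1)(|X_{il}|^2-1).$$
Note that $\Phi(w)$ involves only entries whose two indices are both letters of $w$.

Let $\mathbb E_{ij}$ denote expectation over the single variable $X_{ij}=\overline{X_{ji}}$, with all other entries held fixed.

**Lemma 3.**

(a) *For every finite $B\subset\mathbb N$,*
$$\sum_{w\in B^k}\Phi(w)=\operatorname{Tr}D_k(X(B),|B|)+\mathbf 1_{k=2}\,|B|^2.$$

(b) *Suppose the letter $j=w_t$ occurs exactly once in $w$, and put $i=w_{t-1}$. Then $\mathbb E_{ij}\Phi(w)=0$. In particular, $\mathbb E\Phi(w)=0$.*

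*Proof.* (a) Fix $M$ and sum its term in (5) over $w\in B^k$. The term does not involve the variables $w_t$ with $t\in M$, so summing over them gives a factor $|B|^{|M|}$. The remaining sum is $(-1)^{|M|}$ times the trace of a product of $|M|$ identity matrices and $k-2|M|$ copies of $X(B)$. The total is
$$(-|B|)^{|M|}\operatorname{Tr}X(B)^{k-2|M|}.$$
Now sum over $M$ and use (4).

(b) For $k=1$ and $k=2$, the weights are $X_{jj}$ and $|X_{ij}|^2-1$, and the claim is clear.

Let $k\ge3$ and put $l=w_{t+1}$. If $t\pm1\in M$, the term of $M$ contains the factor $\delta_{w_t,w_{t\pm2}}$, which is zero because $j$ occurs only once. The other sparse sets come in pairs $M$, $M\cup\{t\}$, where $M$ avoids $\{t-1,t,t+1\}$. The two terms of a pair differ only in that $X_{ij}X_{jl}$ is replaced by $-\delta_{il}$. Hence
$$\Phi(w)=(X_{ij}X_{jl}-\delta_{il})\,R,$$
where $R$ involves no entry in row or column $j$. Since $i\ne j$, we have $\mathbb E_{ij}[X_{ij}X_{jl}]=\delta_{il}$. ∎

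## 3. Proof of Theorem 2

Put $K=k_1+\dots+k_m$. By Lemma 3(a),
$$\mathbb E\prod_{p=1}^mS_{k_p}(B_p)=L^{-K/2}\sum_{w^1\in B_1^{k_1},\ \dots,\ w^m\in B_m^{k_m}}\mathbb E\prod_{p=1}^m\Phi(w^p)^\circ.\tag{6}$$
By Hölder's inequality, the summands are bounded uniformly in $L$ and in the words. Every nonzero summand obeys the following rule.

> **(∗)** If a letter $j$ occurs exactly once in $w^p$, and $i$ is the letter cyclically preceding it, then some word $w^q$ with $q\ne p$ contains both $i$ and $j$.

Indeed, otherwise no factor except $\Phi(w^p)^\circ$ depends on $X_{ij}$. By Lemma 3(b), this factor equals $\Phi(w^p)$, and applying $\mathbb E_{ij}$ to the product gives zero.

**Step 1: every letter occurs twice.** By (∗), each letter of a nonzero summand fills at least two of the $K$ positions. If some letter fills three or more, there are at most $(K-1)/2$ distinct letters. The letters come from a set of size $O(L)$, so there are $O(L^{(K-1)/2})$ such tuples. They contribute $O(L^{-1/2})$ to (6). It remains to consider nonzero summands in which every letter occurs exactly twice.

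**Step 2: the words pair up.** Each word $w^p$ shares a letter with some other word $w^q$. Otherwise the centred factor $\Phi(w^p)^\circ$ would be independent of the rest, and the summand would vanish.

A letter shared by $w^p$ and $w^q$ occurs once in each of them and nowhere else. By (∗), the letter preceding it in $w^p$ is therefore also shared by $w^p$ and $w^q$. Going around $w^p$, we find that all its letters are shared with $w^q$. The same holds with $p$ and $q$ exchanged. Thus $k_p=k_q$, and $w^p,w^q$ are two orderings of one $k_p$-element set $V_{pq}\subset B_p\cap B_q$, which no other word meets.

**Step 3: counting.** We are left with a sum over

- a pairing $\mathcal P$ of $\{1,\dots,m\}$ with $k_p=k_q$ on each pair;
- disjoint sets $V_{pq}\subset B_p\cap B_q$ of size $k_p$, one for each pair;
- two orderings $w^p,w^q$ of each $V_{pq}$.

Since the sets are disjoint, the expectation factors over the pairs. Define $v_k$ by
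$$k!\,v_k=\sum_{w,w'\text{ orderings of }V}\mathbb E\,\Phi(w)\Phi(w'),\qquad |V|=k.\tag{7}$$
These weights are already centred, by Lemma 3(b). The sum does not depend on $V$, because the law of $X(V)$ does not. For a given $\mathcal P$, the number of choices of the disjoint sets is
$$\prod_{\{p,q\}\in\mathcal P}\frac{|B_p\cap B_q|^{k_p}}{k_p!}+O(L^{K/2-1}).$$
Each choice contributes $L^{-K/2}\prod_{\{p,q\}\in\mathcal P}k_p!\,v_{k_p}$ to (6). This proves (3).

**The constants.** For $k=1,2$, insert $\Phi(i)=X_{ii}$ and $\Phi(i,j)=|X_{ij}|^2-1$ into (7).

For $k\ge3$ and distinct letters, all the deltas in (5) vanish, so $\Phi(w)=\prod_sX_{w_sw_{s+1}}$. A term of (7) is then zero unless $w$ and $w'$ traverse the same undirected cycle. Given $w$, this leaves the $k$ rotations of $w$, with $\Phi(w')=\Phi(w)$, and the $k$ rotations of its reversal, with $\Phi(w')=\overline{\Phi(w)}$.

Put $\tau=\mathbb EZ^2$ and $u(w)=\#\{s:w_s<w_{s+1}\}$. Then $\mathbb E|\Phi(w)|^2=1$ and $\mathbb E\Phi(w)^2=\tau^{u(w)}\bar\tau^{\,k-u(w)}$. Therefore
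$$v_1=\mathbb EY^2,\qquad v_2=2(\mathbb E|Z|^4-1),\qquad v_k=k+\frac{k}{k!}\sum_w\tau^{u(w)}\bar\tau^{\,k-u(w)}\quad(k\ge3),\tag{8}$$
where $w$ runs over the orderings of $\{1,\dots,k\}$. We have $\tau=1$ when $\beta=1$ and $\tau=0$ when $\beta=2$. In both cases $v_k=2k/\beta$ for every $k\ge1$. ∎

## 4. Identifying the limit

### Proof of Theorem 1

The pairs $(k_p,B_p)$ in Theorem 2 may repeat, so (3) gives all joint moments of the variables $S_r(B_p)$. By Wick's formula, these moments converge to those of a centred Gaussian family $(\eta_{p,r})$ with
$$\mathbb E\,\eta_{p,r}\eta_{q,s}=\delta_{rs}\,\frac{2r}\beta\,c_{pq}^{\,r}.\tag{9}$$

Since $D_r$ is monic of degree $r$, there are polynomials $\gamma_{kr}$ with
$$x^k=\gamma_{k0}(a)+\sum_{r=1}^k\gamma_{kr}(a)D_r(x,a).$$
Consequently,
$$L^{-k/2}\big(\operatorname{Tr}X(B_p)^k\big)^\circ=\sum_{r=1}^k\gamma_{kr}\big(|B_p|/L\big)\,S_r(B_p).$$
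So the vector in Theorem 1 converges with all moments to the Gaussian vector with coordinates $\sum_{r=1}^{k_p}\gamma_{k_pr}(b_p)\,\eta_{p,r}$. By the method of moments, it also converges in distribution.

The form $\Gamma_{pq}$ is bilinear and vanishes if either argument is constant. It therefore suffices to check that $\Gamma_{pq}\big(D_r(\cdot,b_p),D_s(\cdot,b_q)\big)$ equals (9). Write
$$z=\sqrt{b_p}\,e^{\mathrm i\theta},\qquad z'=\sqrt{b_q}\,e^{\mathrm i\varphi},\qquad \rho=\frac{c_{pq}}{\sqrt{b_pb_q}}\in[0,1].$$
The Fourier series $\ln|1-\rho e^{\mathrm i\psi}|=-\sum_{n\ge1}\rho^n\cos(n\psi)/n$ gives
$$\frac1{2\pi}\ln\left|\frac{c_{pq}-zz'}{c_{pq}-z\overline{z'}}\right|=\frac1{2\pi}\ln\left|\frac{1-\rho e^{\mathrm i(\theta+\varphi)}}{1-\rho e^{\mathrm i(\theta-\varphi)}}\right|=\frac1\pi\sum_{n\ge1}\frac{\rho^n}n\sin n\theta\,\sin n\varphi.\tag{10}$$
This series converges in $L^2([0,\pi]^2)$, uniformly in $\rho\in[0,1]$.

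By (2), $D_r(x(z),b_p)=2b_p^{r/2}\cos r\theta$, whose differential is $-2r\,b_p^{r/2}\sin r\theta\,d\theta$. Insert this and (10) into (1), and use $\int_0^\pi\sin n\theta\sin r\theta\,d\theta=\frac\pi2\delta_{nr}$. The result is
$$\delta_{rs}\cdot\frac2{\beta\pi}\cdot\frac{\rho^r}{\pi r}\cdot4r^2(b_pb_q)^{r/2}\Big(\frac\pi2\Big)^2=\delta_{rs}\,\frac{2r}\beta\,c_{pq}^{\,r},$$
as required. ∎

### The height function form

Consider a family of sequences $A=(a_1,a_2,\dots)$, each consisting of distinct positive integers and possibly depending on $L$. Put $A[y]=\{a_1,\dots,a_{\lfloor Ly\rfloor}\}$ for $y>0$. As in [B], assume that all the limits
$$\alpha(A,y;A',y')=\lim_{L\to\infty}\frac{|A[y]\cap A'[y']|}{L}$$
exist. Borodin's field $\mathcal G$ is the centred generalised Gaussian process on copies of the upper half-plane, one for each $A$, with covariance kernel
$$C_{AA'}(z,z')=\frac1{2\pi}\ln\left|\frac{\alpha-zz'}{\alpha-z\overline{z'}}\right|,\qquad\alpha=\alpha(A,|z|^2;A',|z'|^2).$$

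Formula (10), with $\rho=\alpha/|zz'|$, shows that this process exists. Indeed, $\rho$ is a limit of Gram kernels of rescaled indicator functions. By the Schur product theorem, each term of the series is a positive semidefinite kernel.

Let $h_A(x,y)$ be $\sqrt{\beta\pi/2}$ times the number of eigenvalues of $X(A[y])/\sqrt L$ that are at least $x$.

**Corollary 4** ([B, Theorem 2]). *In the cases $\beta=1,2$, the variables $\int_{\mathbb R}x^k\,h_A(x,y)^\circ\,dx$, indexed by $A$, $y>0$ and integers $k\ge0$, converge in finite-dimensional distributions to*
$$\int_{|z|^2=y,\ \operatorname{Im}z>0}x(z)^k\,\mathcal G_A(z)\,dx(z).$$

*Proof.* For real $\lambda$ we have $\int x^k(\mathbf 1_{x\le\lambda}-\mathbf 1_{x\le0})\,dx=\lambda^{k+1}/(k+1)$. Summing over the eigenvalues and centring gives
$$\int_{\mathbb R}x^k\,h_A(x,y)^\circ\,dx=\sqrt{\frac{\beta\pi}2}\ \frac{L^{-(k+1)/2}}{k+1}\big(\operatorname{Tr}X(A[y])^{k+1}\big)^\circ.$$
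By Theorem 1, these variables have a centred Gaussian limit with covariance
$$\iint x(z)^k\,x(z')^{k'}\,C_{AA'}(z,z')\,dx(z)\,dx(z'),$$
taken over the upper semicircles $|z|^2=y$ and $|z'|^2=y'$. This is the covariance of the stated integrals of $\mathcal G$. ∎

## 5. Two remarks on the hypotheses

**The condition $\mathbb EZ^2=0$ is necessary when $\beta=2$.** Among the six cyclic orders of four letters, $u(w)$ takes the values $1,2,3$ with multiplicities $1,4,1$. So (8) gives
$$v_4=4+\tfrac23\big(\tau\bar\tau^3+4|\tau|^4+\tau^3\bar\tau\big)\ge4+\tfrac43|\tau|^4.$$
By the computation in Section 4, the covariance (1) with $\beta=2$ requires $v_4=4$, which forces $\tau=0$. For $\tau\ne0$ the limit is still Gaussian, and its covariance is obtained by replacing $2r/\beta$ with $v_r$ in (9).

**Identical distribution is not needed.** It was used only to bound the summands in (6) and to see that (7) does not depend on $V$. The proof therefore applies to independent centred entries with uniformly bounded moments of each order, provided that $\mathbb E|X_{ij}|^2=1$ for $i<j$, and that $\mathbb EX_{ii}^2$, $\mathbb EX_{ij}^2$ and $\mathbb E|X_{ij}|^4$ do not depend on $i<j$.
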